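\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\ii}{{\mathbf i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Leaves of complex algebraic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

An {\it algebraic foliation} on a smooth complex variety $Y$ is a saturated
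subsheaf $\F\subset T_Y$ that is closed under the Lie bracket. It is
{\it nonsingular} on the open set where $\F$ is a subbundle, and its
{\it leaves} are the maximal connected integral manifolds in this open set.
Leaves always carry their intrinsic manifold topology.

A foliation is given by finitely many polynomials, but its leaves are usually
transcendental. This paper asks how much their topology remembers of their
algebraic origin.

\begin{prob}\label{main.prob}
Which manifolds, which homotopy types and which fundamental groups occur for
leaves of complex algebraic foliations?
\end{prob}

For real foliations of compact manifolds this is Sondow's realization problem
\cite{sondow}. Every open surface is a leaf \cite{cc}, while in higher
dimensions there are manifolds whose fundamental group prevents them from being
leaves in codimension one \cite{ghys, intt}.

For algebraic leaves, Problem \ref{main.prob} becomes Serre's question on the
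fundamental groups of smooth varieties, and there are many obstructions
\cite{morgan, km}. Lefschetz--type theorems for the leaves of closed 1-forms
are proved in \cite{simp93, rg}, and the genera of transcendental leaves in
$\C^2$ are studied in \cite{gk}. I am not aware of an earlier general
realization theorem in the algebraic setting.

We solve Problem \ref{main.prob} for fundamental groups, for homotopy types and
for stable diffeomorphism types. A manifold has the homotopy type of a
countable, finite dimensional cell complex. This turns out to be the only
restriction, and one foliation in each dimension is enough.

\begin{thm}\label{homotopy.thm}
For every $n\geq 1$ there is an algebraic foliation $\F_n$ of rank $2n+1$ on a
projective space $\PP^N$ such that every connected, countable CW complex of
dimension $\leq n$ is homotopy equivalent to a leaf of $\F_n$.

These leaves are Stein and lie in $\C^N\subset\PP^N$. On $\C^N$ the foliation
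is spanned by $2n+1$ commuting, pointwise independent polynomial vector fields
with rational coefficients.
\end{thm}

Applying this to presentation complexes gives the following.

\begin{cor}\label{group.cor}
Every countable group is the fundamental group of a leaf of $\F_2$. \qed
\end{cor}

A differentiable manifold $M$ is {\it stably complex} if $T_M\oplus\R^k$ admits
a complex structure for some $k$. Manifolds are assumed second countable and,
unless otherwise stated, without boundary. They need not be compact or of
finite topological type.

\begin{thm}\label{diffeo.thm}
For every $n\geq 1$ there is a smooth projective variety with an algebraic
foliation ${\mathcal G}_n$ such that, for a connected differentiable
$n$-manifold $M$, the following are equivalent.
\begin{enumerate}
\item $M$ is stably complex.
\item $M\times\R^k$ is diffeomorphic to a leaf of some algebraic foliation for
some $k$.
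\item $M\times\R^{5n+4}$ is diffeomorphic to a leaf of ${\mathcal G}_n$.
\end{enumerate}
\end{thm}

Our foliations have large codimension and may be singular at infinity. We do
not settle Problem \ref{main.prob} in codimension one, or for diffeomorphism
types without the factor $\R^k$; see Section \ref{sec.open}.

The proofs combine two techniques. The first is to represent a simplicial
complex by a union of complex linear spaces from which the unwanted
intersections have been removed. For finite complexes and singular varieties
this is due to Simpson \cite{simp11} and to Kapovich and Koll\'ar \cite{kk};
see also \cite[Sec.4]{kollar}. Here the union is infinite, the leaf is a tube
around it, and the number of inequalities defining the tube must not depend on
the complex.

The second is to store an infinite amount of information in the initial
condition of a fixed differential equation, as is done for the universal
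equations of \cite{bosh, bp}; see also \cite{rubel}. Those results approximate
functions on the real line. We need estimates on a complex strip, and we get
them from the classical description of geodesics on the modular curve by
continued fractions \cite{series}.

\subsection*{Content of the Sections}{\ }

Section \ref{sec.ops} shows that inequalities can be imposed on a leaf. Section
\ref{sec.mod} constructs a 2-parameter family of functions whose zeros
approximate any sufficiently sparse sequence. Theorem \ref{homotopy.thm} is
proved in Section \ref{sec.tube} and Theorem \ref{diffeo.thm} in Section
\ref{sec.diffeo}. Some remaining questions are listed in Section
\ref{sec.open}.

We write $\ii=\sqrt{-1}$, and $\D\subset\C$ is the open unit disc.

\section{Operations on leaves}\label{sec.ops}

\begin{defn}\label{sol.defn}
Let $Q$ be a polynomial vector field on $\C^m$ and let $D$ be $\C$, $\C^*$ or
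the half plane $(\re w<0)$. A holomorphic solution $\gamma:D\to\C^m$ of
$\gamma'=Q(\gamma)$ is {\it maximal} if it does not extend holomorphically to a
neighborhood of any boundary point of $D$ in $\C$.

We use four examples. The first three are the constants on $\C$ (with $Q=0$),
the function $e^w$ on $\C$ (with $Q(v)=v$) and the function $1/w$ on $\C^*$
(with $Q(v)=-v^2$).

The fourth is the triple of Eisenstein series $(E_2,E_4,E_6)$, viewed as
functions of $w=2\pi\ii\tau$ on $(\re w<0)$. By \cite{ram},
$$
\frac{dE_2}{dw}=\frac{E_2^2-E_4}{12},\qquad
\frac{dE_4}{dw}=\frac{E_2E_4-E_6}{3},\qquad
\frac{dE_6}{dw}=\frac{E_2E_6-E_4^2}{2}.
$$
This solution is maximal since, by modularity, $E_4$ is unbounded as $\tau$
approaches any rational number vertically.
\end{defn}

\begin{lem}\label{graph.lem}
Let $\F$ be a nonsingular foliation on $Y$, $h$ a regular function on $Y$ and
$Q$ a polynomial vector field on $\C^m$. The vector fields
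$$
\tilde\xi:=\xi+\xi(h)\cdot Q\qtq{for}\xi\in\F
$$
span a nonsingular foliation $\tilde\F$ on $Y\times\C^m$.

Let $L$ be a leaf of $\F$, $\gamma:D\to\C^m$ a maximal solution and $L'$ a
connected component of $L\cap h^{-1}(D)$. Then the graph of $\gamma\circ h$
over $L'$ is a leaf of $\tilde\F$.
\end{lem}

Proof. The map $\xi\mapsto\tilde\xi$ preserves brackets, which gives the first
claim. The graph $\Gamma$ is a connected integral manifold of $\tilde\F$, hence
an open subset of a leaf $\tilde L$, and $\tilde L$ projects into $L$. We need
to show that $\Gamma$ is closed in $\tilde L$.

Let $(y_0,v_0)\in\tilde L$ be in the closure of $\Gamma$ and set $w_0=h(y_0)$.
On a small disc $\Delta$ around $w_0$ there is a solution $\gamma_0$ with
$\gamma_0(w_0)=v_0$. The graph of $\gamma_0\circ h$ over a small connected
neighborhood $y_0\in U\subset L$ is a neighborhood of $(y_0,v_0)$ in
$\tilde L$, so it meets $\Gamma$. Thus $\gamma_0$ and $\gamma$ agree at a point
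of the connected set $\Delta\cap D$, hence on all of it. By maximality
$w_0\in D$. We may then choose $\Delta\subset D$, in which case $U\subset L'$
and $(y_0,v_0)\in\Gamma$. \qed

\begin{say}[The operations]\label{ops.say}
Let $L$ be a leaf of a nonsingular foliation on $Y$ and $h$ a regular function
on $Y$. By Lemma \ref{graph.lem}, after replacing $Y$ by some $Y\times\C^m$ we
can do any of the following.
\begin{enumerate}
\item Add a coordinate whose restriction to $L$ is a given constant.
\item Add a coordinate whose restriction to $L$ is $e^h$.
\item Replace $L$ by a component of $L\cap(h\neq 0)$ and add a coordinate that
restricts to $1/h$.
\item Replace $L$ by a component of $L\cap(\re h<0)$ and add coordinates that
restrict to the values of $E_2,E_4,E_6$ at $w=h$.
\item Replace $L$ by a component of $L\cap(|h|<c)$, where $c>0$ is a constant.
\end{enumerate}
The last operation is a combination of (1), (3) and (4), since $|h|<c$ iff
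$h\neq c$ and $\re\frac{h+c}{h-c}<0$.

The new foliated variety depends only on the formulas used. The values of the
constants in (1) and the choices of components affect only the leaf.
\end{say}

In general a leaf gets larger when $Y$ is compactified. This does not happen in
our examples.

\begin{lem}\label{compact.lem}
Let $\F$ be a nonsingular foliation on $Y$ and $\bar\F$ its extension to a
smooth compactification $\bar Y\supset Y$. If a leaf $L$ of $\F$ is
biholomorphic to a closed submanifold of a polydisc, then $L$ is a leaf of
$\bar\F$.
\end{lem}

Proof. Let $\bar L\supset L$ be the leaf of $\bar\F$. Then $\bar L\setminus Y$
is a nowhere dense analytic subset of $\bar L$, so $\bar L\cap Y$ is connected
and equals $L$. By Riemann's extension theorem, the closed embedding
$j:L\to\D^m$ extends holomorphically to $\bar L$. The extension has values in
$\D^m$ by the maximum principle, hence in $j(L)$. We get a continuous map
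$\bar L\to L$ that is the identity on the dense subset $L$. Thus $\bar L=L$.
\qed

\section{Modular functions with prescribed zeros}\label{sec.mod}

\begin{say}[The model function]\label{model.say}
The function $J:=E_6^2/E_4^3$ on the upper half plane is invariant under
$\mathrm{SL}_2(\Z)$ and tends to 1 uniformly as $\im\tau\to\infty$. Set
$$
\Phi(s):=J(\ii e^s)\qtq{on the strip} S:=\bigl(|\im s|\leq\tfrac12\bigr).
$$
Then $\Phi$ is even. If $s\in S$ and $\re s\geq 0$, then
$\im(\ii e^s)>\sqrt3/2$. Above this height $E_4$ has no zeros, and $E_6$ has
only the simple zeros $\ii+\Z$. Among these, only $\ii$ has the form $\ii e^s$
with $s\in S$.

Thus $\Phi$ is holomorphic near $S$, it has a double zero at $0$ and no other
zeros in $S$, and $\Phi(s)\to 1$ as $|\re s|\to\infty$.
\end{say}

\begin{prop}\label{zeros.prop}
For every $\eta>0$ there is a $\Lambda\geq 10$ with the following property. For
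every subset $A\subset\Lambda\N$ there are $\alpha\in\C$ and $\beta\geq 0$ such
that $\tau(s):=\alpha+\ii\beta e^{-s}$ maps $S$ to the upper half plane,
$E_4\circ\tau$ has no zeros on $S$, and $\phi_A:=J\circ\tau$ satisfies, for
$s\in S$,
\begin{enumerate}
\item $|\phi_A(s)-\Phi(s-a)|<\eta$ if $a\in A$ and $|\re s-a|\leq\Lambda/2$,
\item $|\phi_A(s)-1|<\eta$ if $\dist(\re s,A)\geq\Lambda/4$.
\end{enumerate}
\end{prop}

Proof. Choose $H\geq 1$ such that $|J(\tau)-1|<\eta/2$ for $\im\tau\geq H$, and
set $B:=\log(20H)$. Note that $|\Phi(s)-1|<\eta/2$ for $|\re s|\geq B$. We take
$\Lambda\geq 4B$. Below, $o(1)$ denotes a quantity that tends to 0 as
$\Lambda\to\infty$, uniformly in $A$, $k$ and $s$.

If $A=\emptyset$, take $\alpha=\ii H$ and $\beta=0$. Otherwise, since
translating $s$ only changes $\beta$, we may assume that
$A=\{0=a_0<a_1<\cdots\}$ and take $\beta=1$.

Set $(p_{-1},q_{-1})=(1,0)$, $(p_0,q_0)=(0,1)$ and
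$$
(p_k,q_k)=m_k(p_{k-1},q_{k-1})+(p_{k-2},q_{k-2}),
$$
where $m_k$ is the least positive integer for which $q_k\geq e^{a_k/2}$. Then
$q_k\leq e^{a_k/2}+q_{k-1}+q_{k-2}$. By induction $q_k\leq 2e^{a_k/2}$, and
therefore
$$
q_k=\bigl(1+o(1)\bigr)e^{a_k/2}\qtq{and} q_{k-1}/q_k=o(1).
\eqno{(\ref{zeros.prop}.3)}
$$
Let $\alpha$ be the continued fraction $[0;m_1,m_2,\dots]$ and set
$\theta_k:=q_k\alpha-p_k$. Then $|\theta_k|\leq 1/q_{k+1}$ and
$$
q_k\theta_{k-1}-q_{k-1}\theta_k=p_kq_{k-1}-p_{k-1}q_k=(-1)^{k-1}.
\eqno{(\ref{zeros.prop}.4)}
$$
(If $a_k$ is the last element of $A$, then $\theta_k=0$ and we set
$a_{k+1}=q_{k+1}=\infty$.) By (\ref{zeros.prop}.4), the point $\tau=\tau(s)$ is
$\mathrm{SL}_2(\Z)$-equivalent to
$$
\tau_k:=(-1)^k\,\frac{q_{k-1}\tau-p_{k-1}}{q_k\tau-p_k}
=(-1)^k\,\frac{q_k\theta_{k-1}+\ii q_kq_{k-1}e^{-s}}
{q_k\theta_k+\ii q_k^2e^{-s}}.
$$

Assume first that $|\re s-a_k|\leq B$. By (\ref{zeros.prop}.3--4), the last
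numerator is $(-1)^{k-1}+o(1)$ and the last denominator is
$\ii e^{a_k-s}+o(1)$. Hence $\tau_k=\ii e^{s-a_k}+o(1)$. For large $\Lambda$
this shows that $E_4(\tau)\neq 0$ and $|\phi_A(s)-\Phi(s-a_k)|<\eta$.

Assume next that $a_k+B\leq\re s\leq a_{k+1}-B$ and set $y:=e^{-\re s}$. Then
$\im\tau\geq y/2$, $\theta_k^2/y\leq e^{-B}$ and $q_k^2y\leq 4e^{-B}$. Thus
$$
\im\tau_k=\frac{\im\tau}{|q_k\tau-p_k|^2}\geq
\frac{y/2}{2\theta_k^2+2q_k^2y^2}\geq\frac{e^B}{20}=H.
$$
Finally, if $\re s\leq -B$, then $\im\tau\geq H$. In the last two cases
$E_4(\tau)\neq 0$ and $|\phi_A(s)-1|<\eta/2$. Together these estimates give (1)
and (2). \qed

\begin{cor}\label{est.cor}
There is an absolute constant $C\geq 1$ such that, for every $0<\delta<1$, one
can choose $\Lambda$ and the functions $\phi_A$ so that the following hold for
$|\im s|\leq\frac14$. Set
$$
d=d_A(s):=\max\bigl\{\delta,\ \min\{1,\dist(s,A)\}\bigr\}.
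$$
\begin{enumerate}
\item $|\phi_A(s)|\leq Cd^2$, and $|\phi_A(s)|\geq d^2/C$ if $d>\delta$.
\item $|\phi_A'(s)|\leq Cd$.
\item $\re\bigl((s-a)\phi_A'(s)/\phi_A(s)\bigr)\geq 1$ if $a\in A$ and
$\delta<|s-a|\leq 1/C$.
\item $|\phi_A(s)-1|\leq\delta$ if $\dist(s,A)\geq\Lambda/2$.
\end{enumerate}
\end{cor}

Proof. By (\ref{model.say}), the quotient $|\Phi(s)|/\min\{1,|s|\}^2$ is
bounded above and below on $S$ by positive constants. Near $0$ we have
$\Phi'(s)=O(|s|)$ and $s\Phi'(s)/\Phi(s)=2+O(|s|)$. By Cauchy's inequality on
discs of radius $\frac14$, the function $\phi_A'$ is bounded by an absolute
constant, and it differs from $\Phi'(s-a)$ by at most $4\eta$ when $a\in A$ and
$|s-a|\leq 1$. All four claims follow if we take $\eta$ in Proposition
\ref{zeros.prop} to be a small enough multiple of $\delta^2$. \qed

\section{Tubes around linear arrangements}\label{sec.tube}

\begin{say}[Construction]\label{tube.say}
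Fix $n\geq 1$ and choose positive numbers $\kappa,\epsilon,\delta$, in this
order, such that
$$
2n(n+1)\kappa+4C^4\sqrt{\kappa}<\tfrac12,\qquad
r:=\frac{\sqrt{C\epsilon}}{\kappa}\leq\frac1{4C},\qquad
64C^3\delta^2<\epsilon.
\eqno{(\ref{tube.say}.1)}
$$
Let $\Lambda$ be given by Corollary \ref{est.cor}.

Let $K$ be the barycentric subdivision of a connected, countable simplicial
complex of dimension $\leq n$. Its vertices have {\it colors} $0,\dots,n$,
given by the dimensions of the original simplices. Adjacent vertices have
different colors, and pairwise adjacent vertices span a simplex.

Enumerate the vertices, and set $a(v):=2^m\Lambda$ if $v$ is the $m$th one. For
$v\neq w$ the sum $a(v)+a(w)$ determines $\{v,w\}$. In what follows, $I$ runs
through the subsets of $\{0,\dots,n\}$ with 1 or 2 elements. Set
$$
A_I:=\Bigl\{\textstyle\sum_{v\in\sigma}a(v):
\sigma\mbox{ is a simplex of $K$ whose set of colors is }I\Bigr\}.
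$$
Consider the convex domain
$$
P:=\Bigl\{(x,t)\in\C^{n+1}\times\C^{n+1}:\
|\im x_i|<\tfrac18,\ |t_i|<2,\ \textstyle\sum_i t_i=1\Bigr\}
$$
in the affine space $(\sum_i t_i=1)\cong\C^{2n+1}$. On $P$ we have the
functions
$$
x_I:=\textstyle\sum_{i\in I}x_i,\qquad
d_I:=d_{A_I}(x_I),\qquad
f_I:=\phi_{A_I}(x_I)\cdot\textstyle\prod_{i\in I}t_i.
$$
The tube that we study is
$$
\Omega:=\bigl\{z\in P: |f_I(z)|<\epsilon\mbox{ for every }I\bigr\}.
$$

The $x_i$ select vertices and the $t_i$ are barycentric coordinates. The
hyperplanes $(x_i=a(v))$ and $(x_j=a(w))$ meet whenever $i\neq j$, even if $v$
and $w$ are not adjacent. At such an intersection the inequality for $f_{\{i,j\}}$
prevents $t_i$ and $t_j$ from both being large.
\end{say}

\begin{say}[The map to $K$]\label{map.say}
Let $z=(x,t)\in\Omega$. We call a color $i$ {\it active} at $z$ if
$|t_i|\geq\kappa$. If every element of $I$ is active, then
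$|\phi_{A_I}(x_I)|<\epsilon/\kappa^2$, so $d_I\leq r$ by (\ref{est.cor}.1).

Hence, for every active $i$, there is a unique vertex $v_i$ of color $i$ such
that $|x_i-a(v_i)|\leq r$. It is a locally constant function of $z$ where it is
defined. If $i\neq j$ are active, then $a(v_i)+a(v_j)$ is within $3r<\Lambda$
of $A_{\{i,j\}}$, so it belongs to $A_{\{i,j\}}$. Thus $v_i$ and $v_j$ are
adjacent, and the vertices $v_i$ span a simplex of $K$.

Set
$$
\rho_i(t):=\frac{\max\{\re t_i-2\kappa,0\}}{\sum_j\max\{\re t_j-2\kappa,0\}}.
$$
The denominator is at least $1-2(n+1)\kappa\geq\frac12$, so
$\rho_i(t)\leq 2|t_i|$. We get a continuous map
$$
g:\Omega\to|K|,\qquad g(z):=\textstyle\sum_{i\ \rm active}\rho_i(t)\,v_i.
$$
\end{say}

\begin{prop}\label{tube.prop}
The map $g:\Omega\to|K|$ is a homotopy equivalence.
\end{prop}

Proof. Let $Z\subset P$ be the set of those $(x,t)$ for which every $t_i$ is
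real and $\geq 0$, and there is a simplex $\{v_i: t_i\neq 0\}$ of $K$, with
$v_i$ of color $i$, such that $x_i=a(v_i)$ whenever $t_i\neq 0$. On $Z$ we have
$|f_I|\leq C\delta^2$, hence $Z\subset\Omega$. Let $\Omega'\subset\Omega$ be
the smaller tube where $|f_I|<\epsilon/(8C^2)$ for every $I$.
\medskip

{\it Step} 1. {\it The restriction $g|_Z$ is a weak homotopy equivalence.}

Cover $|K|$ by the open stars of its vertices. Their nonempty intersections are
the open stars of the simplices $\sigma=\{v_i:i\in\Sigma\}$, which are
contractible. The preimage of such a star in $Z$ is
$$
Z_\sigma=\bigl\{(x,t)\in Z: t_i>2\kappa\mbox{ and }x_i=a(v_i)
\mbox{ for }i\in\Sigma\bigr\}.
$$
This is also contractible. First move $t$ linearly to the barycenter of the
face $\Sigma$, keeping $x$ fixed. Then move the $x_j$ for $j\notin\Sigma$
linearly to $0$. A map that is a weak equivalence over all finite intersections
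of an open cover is a weak equivalence \cite[Cor.4K.2]{hatcher}.
\medskip

{\it Step} 2. {\it The inclusion $\Omega'\subset\Omega$ is homotopic to a map
into $Z$.}

Let $(x,t)\in\Omega'$. First move $t$ linearly to $\rho(t)$. Each $|t_i|$ at
most doubles, so $|f_I|<\epsilon/(2C^2)$ along the way.

Next let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to 0 on $[0,\kappa]$
and to 1 on $[2\kappa,\infty)$. For every $i$ that is active at the original
point $(x,t)$, move $x_i$ linearly to
$x_i+\chi(|t_i|)\bigl(a(v_i)-x_i\bigr)$. If $\rho_i(t)=0$ for some $i\in I$,
then $f_I$ stays $0$. Otherwise $x_I$ moves linearly to the nearest point of
$A_I$, so $d_I$ does not increase. By (\ref{est.cor}.1), $|f_I|$ stays at most
$\max\{C\delta^2,\epsilon/2\}$. The end point is in $Z$.
\medskip

{\it Step} 3. {\it The identity of $\Omega$ is homotopic to a map into
$\Omega'$.}

Set $\epsilon_0:=\epsilon/(16C^2)$. Given $z=(x,t)\in\Omega$, pick $k$ such
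that $|t_k|\geq 1/(n+1)$. This color is active. Define $z^*=(x^*,t^*)$ by
$$
\begin{array}{lll}
x_j^*=x_j, & t_j^*=0 & \mbox{if $j$ is not active,}\\
x_i^*=a(v_i), & t_i^*=(1-n\kappa)t_i & \mbox{if $i\neq k$ is active,}\\
x_k^*=a(v_k), & t_k^*=(1-n\kappa)t_k+c, &
\end{array}
$$
where $c:=n\kappa+(1-n\kappa)\sum_{j\ \rm not\ active}t_j$. Then
$\sum_i t_i^*=1$ and $|c|\leq 2n\kappa$, hence $z^*\in P$.

Let $\partial$ be the derivative at $z$ in the direction $z^*-z$. We claim that
$$
|f_I(z)|\geq\epsilon_0\quad\Longrightarrow\quad
\partial\log|f_I|<-\tfrac12.
\eqno{(\ref{tube.prop}.1)}
$$
The assumption implies that $t_i\neq 0$ for $i\in I$. It also implies that
$d_I>\delta$, since otherwise $|f_I|\leq 4C\delta^2<\epsilon_0$. For $i\in I$,
the number $\partial\log|t_i|$ equals $-1$ if $i$ is not active, is negative if
$i\neq k$ is active, and is at most $2n(n+1)\kappa$ if $i=k$.

If no element of $I$ is active, then $\partial x_I=0$ and
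$\partial\log|f_I|\leq -1$.

If every element of $I$ is active, then $\partial\log|\phi_{A_I}(x_I)|\leq -1$
by (\ref{est.cor}.3), so $\partial\log|f_I|\leq -1+2n(n+1)\kappa$.

The remaining case is $I=\{i,j\}$, where $i$ is active and $j$ is not. Then
$|\partial x_I|\leq d_{\{i\}}$. Applying (\ref{est.cor}.1) to $f_{\{i\}}$ and
to $f_I$ gives
$$
|t_i|\,d_{\{i\}}^2\leq C\epsilon\qtq{and}
\epsilon_0\leq C\kappa\,|t_i|\,d_I^2.
$$
Thus $d_{\{i\}}/d_I\leq 4C^2\sqrt\kappa$. By (\ref{est.cor}.1--2),
$$
\partial\log|\phi_{A_I}(x_I)|\leq C^2d_{\{i\}}/d_I\leq 4C^4\sqrt\kappa.
$$
Hence $\partial\log|f_I|\leq -1+2n(n+1)\kappa+4C^4\sqrt\kappa$. In all three
cases (\ref{tube.prop}.1) follows from (\ref{tube.say}.1).

By continuity, the vector field $z'\mapsto z^*-z'$ satisfies
(\ref{tube.prop}.1) in a neighborhood of $z$, which we take to have diameter
$\leq 1$. Glue these fields by a partition of unity. Since $P$ is convex, we
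get a bounded, smooth vector field of the form $z\mapsto\mu(z)-z$, with
$\mu:\Omega\to P$, that satisfies (\ref{tube.prop}.1) everywhere. Along an
integral curve $z(u)$, for $u\geq 0$, we have
$$
z(u)\in e^{-u}z(0)+(1-e^{-u})\bar P\qtq{and}
|f_I(z(u))|\leq\max\bigl\{\epsilon_0,\ e^{-u/2}|f_I(z(0))|\bigr\}.
$$
So in bounded time the curve stays in a compact subset of $\Omega$, and the
flow exists for all $u\geq 0$. At time $u=2\log(16C^2)$ it maps $\Omega$ into
$\Omega'$.
\medskip

By Steps 2 and 3, the inclusion $Z\subset\Omega$ has a right homotopy inverse.
By Step 1, $Z$ is path connected and the inclusion is injective on homotopy
groups. Thus it is a weak equivalence, and so is $g$. Whitehead's theorem
completes the proof. \qed

\begin{say}[Proof of Theorem \ref{homotopy.thm}]\label{pf.say}
By \cite[Thm.2C.5]{hatcher}, a connected, countable CW complex of dimension
$\leq n$ is homotopy equivalent to some $|K|$ as in (\ref{tube.say}). By
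Proposition \ref{tube.prop}, it is enough to realize the connected domain
$\Omega$ as a leaf.

Start with $(\sum_i t_i=1)\cong\C^{2n+1}$, foliated by a single leaf, and apply
the operations (\ref{ops.say}) in the following order. Here $\alpha_I,\beta_I$
are the parameters of $\phi_{A_I}$.
\begin{enumerate}
\item Add the constants $\ii$, $\epsilon$, $2\pi\ii\alpha_I$ and $2\pi\beta_I$.
\item Impose $\re(\pm\ii x_i-\frac18)<0$ and $|t_i|<2$. The leaf becomes $P$.
\item For each $I$ add $e^{-x_I}$, then the Eisenstein series at
$w=2\pi\ii\alpha_I-2\pi\beta_Ie^{-x_I}$, and then the reciprocal of this value
of $E_4$. By Proposition \ref{zeros.prop}, the leaf is still $P$. Each $f_I$ is
now the restriction of a polynomial.
\item Impose $|f_I|<\epsilon$ for every $I$, each time choosing the component
that contains $\Omega$. The leaf becomes $\Omega$.
\end{enumerate}
The complex $K$ enters only through the values of the constants and the choices
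of components. Thus the resulting foliation on $\C^N$ depends only on $n$. It
is spanned by the lifts of the coordinate vector fields of $\C^{2n+1}$, which
commute and have rational coefficients. Let $\F_n$ be its extension to $\PP^N$.

The functions $x_i,t_i,f_I$ embed $\Omega$ as a closed submanifold in a product
of strips and discs, which is biholomorphic to a polydisc. Hence $\Omega$ is
Stein, and it is a leaf of $\F_n$ by Lemma \ref{compact.lem}. \qed
\end{say}

\section{Diffeomorphism types}\label{sec.diffeo}

The leaves constructed so far are parallelizable. For Theorem \ref{diffeo.thm}
we also prescribe a vector bundle on them, and then use the following form of
Mazur's stable equivalence theorem \cite{mazur}.

\begin{lem}\label{mazur.lem}
Let $X,X'$ be connected manifolds of dimension $m\geq 2q+2$. Assume that each
is exhausted by compact $m$-dimensional submanifolds with boundary that are
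built from handles of index $\leq q$. If there is a homotopy equivalence
$h:X\to X'$ such that $h^*T_{X'}\cong T_X$, then $X$ and $X'$ are
diffeomorphic.
\end{lem}

Proof. Let $F:T_X\to T_{X'}$ be a fiberwise isomorphism covering $h$, and $F'$
a homotopy inverse of $F$ among fiberwise isomorphisms. Let $N\subset X$ be a
member of the exhaustion. By the Smale--Hirsch--Phillips theorem
\cite{phillips}, the differential gives a bijection between regular homotopy
classes of immersions $N\to X'$ and homotopy classes of fiberwise isomorphisms
$T_N\to T_{X'}$. Now $N$ can be isotoped into any neighborhood of a spine of
dimension $\leq q$, and $m\geq 2q+2$. By general position, the class of $F|_N$
therefore contains an embedding, which is unique up to isotopy. The same holds
for $F'$ and for the identity maps of $T_X$ and $T_{X'}$.

Choose an embedding $j_1:N_1\to X'$ in the class of $F$. Take a member $N_1'$
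of the exhaustion of $X'$ whose interior contains $j_1(N_1)$, and an embedding
$j_1':N_1'\to X$ in the class of $F'$. Then $j_1'\circ j_1$ is isotopic to the
inclusion. By the isotopy extension theorem we can change $j_1'$ so that
$j_1'\circ j_1$ is the inclusion. In the same way we get a larger $N_2$ and an
embedding $j_2:N_2\to X'$ such that $j_2\circ j_1'$ is the inclusion, and so
on. The $j_k$ extend each other and define a diffeomorphism $X\to X'$. \qed

\begin{say}[Proof of Theorem \ref{diffeo.thm}]
The implications (3) $\Rightarrow$ (2) $\Rightarrow$ (1) are clear, so assume
that $M$ is stably complex. Since $\dim M=n$, there is a complex subbundle
$V\subset M\times\C^{2n}$ of rank $n$ whose underlying real bundle is stably
isomorphic to $T_M$. Let $\mathbf G$ be the compact set of orthogonal
projections of rank $n$ on $\C^{2n}$, with the operator norm, and let
$p:M\to\mathbf G$ be the projection onto $V$.
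\medskip

{\it Step} 1. {\it A holomorphic model of $V$.}

Set $\lambda:=1/(32(n+1))$. Fix $p_1,\dots,p_R\in\mathbf G$, depending only on
$n$, such that the open $\lambda$-balls around them cover $\mathbf G$. Choose
$\kappa,\epsilon,\delta$ as in (\ref{tube.say}.1) and so small that
$$
2(n+1)(Cr^2+R\delta)+(n+1)\kappa\bigl(R(1+C)+1\bigr)<\tfrac18.
$$
Triangulate $M$ so that $p$ varies by less than $\lambda$ on each simplex, and
let $K$ be the barycentric subdivision. For each vertex $v$ pick $\ell(v)$ such
that $\|p(v)-p_{\ell(v)}\|<\lambda$. Set
$$
A_{i,\ell}:=\{a(v): v\mbox{ has color $i$ and }\ell(v)=\ell\}
$$
and define matrix valued holomorphic functions on $\Omega$ by
$$
T_i:=\textstyle\sum_{\ell}\bigl(1-\phi_{A_{i,\ell}}(x_i)\bigr)p_\ell
\qtq{and} T:=\textstyle\sum_i t_iT_i.
$$
If $i$ is active at $z$, then $v_i$ and $g(z)$ lie in a common simplex. By
(\ref{est.cor}.1) and (\ref{est.cor}.4),
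$$
\|T_i(z)-p(g(z))\|\leq 2\lambda+Cr^2+R\delta.
$$
If $i$ is not active, then $|t_i|<\kappa$ and the same norm is at most
$R(1+C)+1$. Since $\sum_i t_i=1$, we conclude that
$\|T-p\circ g\|<\frac14$ on $\Omega$.

As $p\circ g$ is self-adjoint, the eigenvalues of $T(z)$ lie within $\frac14$
of $0$ or $1$. Let $\tilde p(z)$ be the spectral projection for the eigenvalues
near $1$. It is holomorphic in $z$. The spectral projections along the segment
from $T$ to $p\circ g$ show that its image is a vector bundle topologically
isomorphic to $g^*V$. Set
$$
L:=\bigl\{(z,u)\in\Omega\times\D^{2n}:\tilde p(z)u=u\bigr\}.
$$
This is a closed submanifold of a polydisc, of complex dimension $3n+1$.
\medskip

{\it Step} 2. {\it The manifold $L\times\D$ is a leaf.}

As in (\ref{pf.say}), we realize $\Omega$ as a leaf of a nonsingular foliation
on an affine space $Y$, in such a way that $T$ is the restriction of a
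polynomial matrix $\mathbf T$. The foliation and $\mathbf T$ depend only on
$n$. By (\ref{ops.say}.1), we may add to $\mathbf T$ a matrix of new
coordinates that vanish on the leaf. Thus we may assume that the entries of
$\mathbf T$ are part of a polynomial coordinate system on $Y$.

The pairs $(y,e)$, where $y\in Y$ and $e$ is an idempotent of rank $n$
commuting with $\mathbf T(y)$, form a vector bundle over the variety of such
idempotents. Let $W$ be the open subset where the restrictions of
$\mathbf T(y)$ to the image and to the kernel of $e$ have no common eigenvalue.
Then $W$ is a smooth, irreducible variety. The map $W\to Y$ is \'etale, with
local inverses given by spectral projections. The section $\tilde p$ identifies
$\Omega$ with a connected component of $\Omega\times_YW$.

Pull back the foliation along the smooth morphism
$$
\bigl\{(y,e,u)\in W\times\C^{2n}: eu=u\bigr\}\times\C\longrightarrow Y.
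$$
The new leaves are the connected components of the preimages of the old ones.
One of them is the product of $\C$ with the total space of the image of
$\tilde p$. By (\ref{ops.say}.5) we can require the last $2n+1$ coordinates to
have absolute value $<1$, and the leaf becomes $L\times\D$.

Let ${\mathcal G}_n$ be the extension of the resulting foliation to a smooth
projective compactification. It does not depend on $M$, and $L\times\D$ is a
leaf of ${\mathcal G}_n$ by Lemma \ref{compact.lem}.
\medskip

{\it Step} 3. {\it The diffeomorphism type.}

Both $X:=L\times\D$ and $X':=M\times\R^{5n+4}$ have real dimension $6n+4$. The
composite $h:X\to\Omega\to M\subset X'$ is a homotopy equivalence. Since
$T_\Omega$ is trivial, $T_X$ is the sum of the pull-back of $V$ and a trivial
bundle. Thus $T_X$ and $h^*T_{X'}$ are stably isomorphic. They are isomorphic,
because their rank exceeds $n$ and $X$ has the homotopy type of an
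$n$-dimensional complex.

The Stein manifold $L$ has a Morse exhaustion function whose critical points
have index $\leq 3n+1$ \cite{af}. Multiplying its regular sublevel sets, and
those of a Morse exhaustion function on $M$, by closed balls, we see that Lemma
\ref{mazur.lem} applies with $q=3n+1$. Hence $L\times\D$ is diffeomorphic to
$M\times\R^{5n+4}$. \qed
\end{say}

\section{Questions and problems}\label{sec.open}

\subsection*{Questions about the foliation}{\ }

Every inequality imposed in (\ref{ops.say}) raises the codimension by at least
3, so the method says nothing about the following.

\begin{ques}
Is every finitely presented group the fundamental group of a leaf of an
algebraic foliation of codimension one?
\end{ques}

Leaves of a nonsingular foliation on a projective variety are complete K\"ahler
manifolds of bounded geometry. We have no control over the singularities of
$\F_n$ at infinity.

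\begin{ques}
Does Corollary \ref{group.cor} hold for some everywhere nonsingular foliation
on a smooth projective variety?
\end{ques}

\subsection*{Questions about the leaves}{\ }

Theorem \ref{diffeo.thm} determines the leaves only after multiplication by a
Euclidean space.

\begin{prob}
Decide whether every connected Stein manifold is diffeomorphic to a leaf of an
algebraic foliation.
\end{prob}

The first case is whether every open orientable surface is an orbit of a
polynomial vector field.

\end{document}
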